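\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs,paralist,hyperref}

\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Des}{\mathscr{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lt}[1]{\langle #1\rangle}
\newcommand{\sym}[1]{\mathfrak{S}_{#1}}
\newcommand{\rad}{\mathsf{Rad}}
\newcommand{\soc}{\mathsf{Soc}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\wt}{\widetilde}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
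\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Representation type and Ext quivers of descent algebras]{The Representation Type of All Descent Algebras and the Ext Quivers in Type $\A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the representation type of the descent algebra of every finite Coxeter system in every characteristic. This extends the classification of Erdmann--Lim to type $\E_8$, which was open, and to all reducible systems. We also determine the Ext quiver of the descent algebra of the symmetric group for every degree and every prime. This proves a conjecture of Erdmann--Lim and gives, in addition, the number of loops at each vertex.
\end{abstract}

\maketitle

\section{Introduction}

Let $(W,S)$ be a finite Coxeter system and let $F$ be an algebraically closed field of characteristic $p$, where $p=\infty$ stands for characteristic zero. Solomon \cite{Sol} found a subalgebra $\Des_F(W)$ of the group algebra $FW$, the descent algebra, whose multiplication lifts the Mackey formula for the parabolic permutation characters. It has dimension $2^{|S|}$ and its simple modules are one-dimensional \cite{APW,Sol}. It can be realised inside the face semigroup algebra of the reflection arrangement \cite{Bid,Bro}. For the symmetric group $\sym{n}$, the algebra $\Des_{n,F}:=\Des_F(\sym{n})$ is closely tied to free Lie algebras \cite{GR} and to quasisymmetric functions \cite{Ges}.

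We recall what is known about the Ext quiver and the representation type. For $p=\infty$, Schocker \cite{Sch} obtained both in type $\A$, building on work of Blessenohl--Laue \cite{BL}, and Pfeiffer \cite{Pf} computed quiver presentations in the exceptional types. Saliola \cite{Sal} found the quivers in types $\A$ and $\B$ for $p\nmid|W|$. Erdmann--Lim \cite{EL1} classified the representation type of $\Des_{n,F}$ for $p<\infty$ and proposed a conjecture on its Ext quiver. In \cite{EL2} they extended their classification to all irreducible types other than $\E_8$, using computer calculations in several cases.

Our first result is the classification without any restriction on $(W,S)$. We write $\I_2(m)$, $m\geq3$, for the dihedral types, including $\A_2$ and $\B_2$, and we agree that $\infty$ divides no positive integer. For $p\neq2$, let $W^\circ$ be obtained from $W$ by deleting the irreducible factors of type $\A_1$, and those of type $\I_2(m)$ with $m$ even and $p\nmid m$. We also define four families of irreducible types:
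\begin{align*}
\X_1&:\quad \I_2(m)\text{ with $m$ odd and $p\nmid m$, together with $\B_3$ if $p\neq3$};\\
\X_2&:\quad \I_2(m)\text{ with $m$ even and $p\mid m$, together with $\B_3$ if $p=3$};\\
\X_3&:\quad \I_2(m)\text{ with $m$ odd and $p\mid m$};\\
\X_4&:\quad \A_3\text{ and }\B_4\text{ if $p\neq3$ (the family is empty if $p=3$)}.
\end{align*}

\begin{thm}\label{T:type}
Let $(W,S)$ be a finite Coxeter system.
\begin{enumerate}[(1)]
\item Let $p=2$. Then $\Des_F(W)$ is wild if $|S|\geq3$, tame if $W$ has type $\A_1\times\A_1$ or $\I_2(m)$ with $m$ even, and of finite type otherwise.
\item Let $p\neq2$. Then $\Des_F(W)$ has finite type if and only if
\begin{enumerate}[(i)]
\item $W^\circ$ is trivial or has type $\I_2(m)$, $\A_3$, $\B_3$ or $\B_4$, or type $\A_4$ with $p\neq3$,
\item $W^\circ=W_1\times W_2$ with $W_1\in\X_1$ and $W_2\in\X_1\cup\X_2\cup\X_3\cup\X_4$, or
\item $W^\circ=W_1\times W_2$ with $W_1\in\X_2$ and $W_2\in\X_4$.
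\end{enumerate}
It is tame if and only if
\begin{enumerate}[(a)]
\item $W^\circ$ has type $\HH_3$, or type $\D_4$ or $\FF_4$ with $p\neq3$,
\item $W^\circ=W_1\times W_2$ with both factors in $\X_2$ or both in $\X_4$, or
\item $W^\circ=W_1\times W_2\times W_3$ with all three factors in $\X_1$.
\end{enumerate}
In all remaining cases it is wild.
\end{enumerate}
In particular, the descent algebra of type $\E_8$ is wild in every characteristic.
\end{thm}

The new cases are $\E_8$ and the reducible systems. The other irreducible cases are quoted from \cite{EL1,EL2,Sch}.

Our second result describes the Ext quiver $Q_{n,p}$ of $\Des_{n,F}$ for $p<\infty$. Its vertices are the $p$-regular partitions of $n$. For such a partition $\lambda$ and any partition $\delta$, we write $\delta\sim_p\lambda$ if $\lambda$ is reached from $\delta$ by repeatedly replacing $p$ equal parts by their sum.

\begin{thm}\label{T:quiver}
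Let $p<\infty$ and let $\lambda,\mu$ be $p$-regular partitions of $n$.
\begin{enumerate}[(i)]
\item Let $\lambda\neq\mu$. If there are a partition $\nu$ and distinct positive integers $a,b$ such that $\nu\cup(a,b)\sim_p\lambda$ and $\nu\cup(a+b)\sim_p\mu$, then $Q_{n,p}$ has exactly one arrow $\lambda\to\mu$. Otherwise it has none.
\item The number of loops at $\lambda$ is the number of positive integers $a$ such that $p^ja$ is a part of $\lambda$ for some $j\geq1$.
\end{enumerate}
\end{thm}

This proves \cite[Conjecture 5.13]{EL1}, which consists of (i) and the assertion that $\lambda$ carries a loop precisely when one of its parts is divisible by $p$. The existence of the arrows in (i) was shown in \cite[Corollary 2.19]{EL1}. No formula for the number of loops was proposed there.

For $\E_8$ we use the quotient of the descent algebra which only sees faces of dimension at most two. Reducible systems lead to tensor products of small algebras. For Theorem \ref{T:quiver}, we regard extensions of simple modules as quasisymmetric functions satisfying a cocycle identity, and we solve this identity along the lower central series of a nilpotent group. None of these arguments uses a computer.

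Section \ref{S:prelim} contains the background. Section \ref{S:faces} deals with $\E_8$ and Section \ref{S:tensor} with tensor products, and Theorem \ref{T:type} is deduced in Section \ref{S:type}. In Section \ref{S:qsym} we set up the cocycle identity, and in Section \ref{S:quiver} we prove Theorem \ref{T:quiver}. The last two sections do not depend on Sections \ref{S:faces}--\ref{S:type}.

\section{Preliminaries}\label{S:prelim}

Algebras and modules are finite-dimensional over $F$, modules are left modules, and tensor products are over $F$. Tame algebras are understood to have infinite type.

\subsection{Basic algebras and representation type}

Let $A$ be a basic algebra. The vertices of its Ext quiver $Q_A$ are the algebra homomorphisms $\chi:A\to F$. If the $e_\chi$ are corresponding orthogonal primitive idempotents, the number of arrows $\chi\to\psi$ is
\[\dim\Ext^1_A(\chi,\psi)=\dim e_\psi\bigl(\rad(A)/\rad^2(A)\bigr)e_\chi.\]
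The quiver of a quotient of $A$ is a subquiver of $Q_A$. The quiver of $A\otimes B$ is the product of $Q_A$ and $Q_B$: its vertices are pairs of vertices, and its arrows are pairs made of an arrow of one quiver and a vertex of the other. The \emph{separated graph} of $A$ has two vertices $v,v'$ for each vertex $v$ of $Q_A$, and an edge joining $u$ and $v'$ for each arrow $u\to v$. The following criteria are standard (see \cite[\S2.2]{EL1}).

\begin{lem}\label{L:crit}
Let $A$ be a basic algebra.
\begin{enumerate}[(i)]
\item If a quotient of $A$, or $eAe$ for an idempotent $e$, has infinite (respectively, wild) type, then so does $A$.
\item If the separated graph of $A$ contains an extended Dynkin diagram, then $A$ has infinite type. If a connected component contains one properly, then $A$ is wild.
\item If $A$ is a path algebra, (ii) also holds for the underlying graph of $Q_A$.
\end{enumerate}
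\end{lem}

In particular, $A$ is wild if $Q_A$ has two arrows $u\to v$, where possibly $u=v$, and a third arrow starting at $u$ or ending at $v$.

Let $R$ be a module for an algebra $B$. The modules for the one-point extension $B[R]$ are the triples $(V,X,g)$, where $V$ is a vector space, $X$ is a $B$-module and $g:V\to\Hom_B(R,X)$ is linear.

\begin{thm}[{\cite{Kl}, \cite[\S\S2.4--2.6]{Rin}}]\label{T:poset}
Suppose that $B$ has finite type and $\dim\Hom_B(R,X)\leq1$ for all indecomposable $X$. Let $\mathcal P$ be the set of isomorphism classes of indecomposable $X$ with $\Hom_B(R,X)\neq0$. Put $X\leq Y$ if $\Hom_B(R,h)\neq0$ for some $h:X\to Y$.
\begin{enumerate}[(i)]
\item The algebra $B[R]$ has finite type if and only if $\mathcal P$ has no critical full subposet. The critical posets are the disjoint unions of chains of sizes $(1,1,1,1)$, $(2,2,2)$, $(1,3,3)$ and $(1,2,5)$, and the disjoint union of a chain of size $4$ with the zigzag $a<b>c<d$.
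\item If $\mathcal P$ has no antichain of size three, the indecomposable $B[R]$-modules with $V\neq0$ correspond to the antichains $T$, including the empty one. They are $Y_T=(F,\bigoplus_{X\in T}X,g)$, where all components of $g$ are nonzero.
\end{enumerate}
\end{thm}

\subsection{Descent algebras}\label{SS:descent}

For $J\subseteq S$, let $x_J$ be the sum of the minimal length representatives of the cosets $W_Jw$. These elements form a basis of $\Des_F(W)$, and $x_S=1$. Using the cosets $wW_J$ gives the opposite algebra, which has the same representation type. It is immediate from the definition that
\begin{equation}\label{E:tensor}
\Des_F(W_1\times W_2)\cong\Des_F(W_1)\otimes\Des_F(W_2).
\end{equation}

The reflecting hyperplanes cut the reflection representation of $W$ into relatively open simplicial cones, called faces. A face has \emph{type} $J$ if it is in the orbit of the face of the fundamental chamber with stabiliser $W_J$. Its dimension is then $|S\setminus J|$, the \emph{corank} of $J$. The product $CC'$ of two faces is the face containing $c+\epsilon c'$ for $c\in C$, $c'\in C'$ and small $\epsilon>0$. By Bidigare's theorem \cite{Bid,Bro}, sending $x_J$ to the sum of the faces of type $J$ embeds $\Des_F(W)$ in the semigroup algebra of the faces. Hence the span $I_j$ of the $x_J$ of corank at least $j$ is an ideal.

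We use the following facts from \cite{APW,Sol}. If $J$ has corank $j$, then
\begin{equation}\label{E:chi}
x_Jy\equiv\chi_J(y)x_J\pmod{I_{j+1}}\qquad(y\in\Des_F(W)),
\end{equation}
where $\chi_J(x_K)$ is the number of fixed points on $W/W_K$ of a Coxeter element of $W_J$, taken in $F$. Each $\chi_J$ is an algebra homomorphism and every simple module is afforded by some $\chi_J$. If $J$ and $K$ are conjugate, then $\chi_J=\chi_K$ and $x_J-x_K$ lies in the radical. The Cartan matrix in characteristic $p$ is obtained from that in characteristic zero by adding together the rows, and also the columns, whose characters agree modulo $p$ \cite[Theorem 8]{APW}.

\begin{thm}[\cite{EL1,EL2,Sch}]\label{T:EL}
Let $W$ be irreducible and not of type $\E_8$. Then $\Des_F(W)$ has finite type for $\A_1$, for $\I_2(m)$ unless $p=2$ and $m$ is even, for $\A_3,\B_3,\B_4$ with $p\neq2$, and for $\A_4$ with $p\geq5$. It is tame for $\I_2(m)$ with $p=2$ and $m$ even, for $\HH_3$ with $p\neq2$, and for $\D_4,\FF_4$ with $p\geq5$. In all other cases it is wild.
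\end{thm}

\subsection{Descent algebras of type $\A$}

For $W=\sym{n}$, the basis elements are written $\Xi^q$, where $q$ is a composition of $n$. By \cite[Proposition 1.1]{GR},
\begin{equation}\label{E:GR}
\Xi^r\Xi^q=\sum_s|N^s_{r,q}|\,\Xi^s,
\end{equation}
where $N^s_{r,q}$ is the set of non-negative integer matrices with row sums $r$ and column sums $q$ whose nonzero entries, read row by row, form $s$. For a partition $\lambda$ of $n$, the character $\chi_\lambda$ sends $\Xi^q$ to the number of cosets of the Young subgroup $\sym{q}$ fixed by a permutation of cycle type $\lambda$. The $\chi_\lambda$ with $\lambda$ $p$-regular afford each simple module exactly once.

\section{Faces of small dimension}\label{S:faces}

In this section we find arrows ending at $\chi_S$. Note that $\chi_S(x_K)=0$ for $K\neq S$.

\begin{lem}\label{L:faces}
Suppose that $W$ contains the transformation $-1$.
\begin{enumerate}[(i)]
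\item If $p=2$, the Ext quiver of $\Des_F(W)$ has at least $|S|$ loops at $\chi_S$.
\item If $p\neq2$ and $J_1,\ldots,J_c$ are distinct conjugate subsets of corank two, it has at least $c-1$ arrows $\chi_{J_1}\to\chi_S$.
\end{enumerate}
\end{lem}
\begin{proof}
Opposite faces have the same type. The product $\rho\rho'$ of two rays is $\rho$ if $\rho'=\pm\rho$, and has dimension at least two otherwise. So
\[x_Jx_K\equiv2\delta_{JK}x_J\pmod{I_2}\]
for $J,K$ of corank one. If $p=2$, the algebra $\Des_F(W)/I_2$ is therefore local, with a radical of dimension $|S|$ and square zero. This proves (i).

If $p\neq2$, the same formula shows that $\Des_F(W)/I_2$ is semisimple. Let $A=\Des_F(W)/I_3$. Then $\rad(A)\subseteq I_2/I_3$, and $(I_2/I_3)\rad(A)=0$ by (\ref{E:chi}). Thus $\rad^2(A)=0$. The elements $u_i=x_{J_i}-x_{J_1}$ with $i\geq2$ are linearly independent in $\rad(A)$, and $u_iy=\chi_{J_1}(y)u_i$ for $y\in A$. It remains to show that $yu_i=\chi_S(y)u_i$, that is, $x_Ku_i=0$ in $A$ for $K\neq S$. We have just seen this when $K$ has corank at least two.

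Let $\rho$ be a ray and let $C$ be a face spanning a plane $P$. If $\rho\not\subseteq P$, then $\rho C$ has dimension at least three. If $\rho\subseteq P$, then $\rho C+\rho(-C)$ is the sum of the two sectors of $P$ adjacent to $\rho$, so it depends only on $\rho$ and $P$. The number of faces of type $J_i$ spanning $P$ is $|N_W(W_{J_i}):W_{J_i}|$ if $P$ is in the orbit of the fixed space of $W_{J_i}$, and is zero otherwise. This number does not depend on $i$. Grouping these faces into opposite pairs and summing over $P$ and $\rho$, we get $x_Kx_{J_i}=x_Kx_{J_1}$ in $A$ for every $K$ of corank one.
\end{proof}

\begin{cor}\label{C:E8}
The descent algebra of type $\E_8$ is wild for every $p$.
\end{cor}
\begin{proof}
The group contains $-1$, so for $p=2$ there are at least eight loops at $\chi_S$. Let $p\neq2$. Label the diagram so that $1,3,4,5,6,7,8$ is a path and $2$ is joined to $4$. Consider the subsets
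\[S\setminus\{2,4\},\qquad S\setminus\{2,6\},\qquad S\setminus\{5,6\},\qquad S\setminus\{5,8\}.\]
Each is conjugate to the next, by the longest element of $W_K$ for $K=S\setminus\{2\}$, $\{1,2,3,4,5\}$ and $\{6,7,8\}$ respectively. Lemma \ref{L:faces} gives three parallel arrows. In both cases Lemma \ref{L:crit} applies.
\end{proof}

\begin{cor}\label{C:double}
Let $p\neq2$. In types $\HH_3$, $\D_4$ and $\FF_4$, the Ext quiver has two parallel arrows.
\end{cor}
\begin{proof}
These groups contain $-1$ and have three conjugate subsets of corank two. They are the singletons in $\HH_3$, the pairs of adjacent nodes in $\D_4$, and the pairs of non-adjacent nodes in $\FF_4$.
\end{proof}

\section{Tensor products}\label{S:tensor}

The representation type of tensor products has been studied in general by Leszczy\'nski and Skowro\'nski \cite{Le,LS1,LS2}. We need only a few instances, and for each we give a direct argument or a specific reference.

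Let $\sN=F[\varepsilon]/(\varepsilon^2)$ and let $\sL$ be the path algebra of $1\to2$. Let $\sE$ be the algebra with radical square zero whose quiver consists of an arrow $a\to b$ and a loop at $b$. We write $\sH$ and $\sH'$ for path algebras of quivers of type $\A_3$, with any orientations. Every non-semisimple basic algebra has $\sN$ or $\sL$ as a quotient.

\begin{lem}\label{L:wild}
Let $A,B,C$ be non-semisimple basic algebras. The following are wild:
\begin{enumerate}[(i)]
\item $A\otimes B$, if $Q_A$ has two parallel arrows, which may be loops;
\item $A\otimes\sN$, if some vertex of $Q_A$ has a loop and is incident with another arrow;
\item $A\otimes B$, if $Q_A$ contains $a\to b\to c$ with a loop at $b$, or $a\to b\leftarrow c$ with a loop at $a$, where $a,b,c$ are distinct;
\item $A\otimes B$, if $A$ is the path algebra of $1\to2\to3\to4\leftarrow5\leftarrow6$;
\item $\sE\otimes\sH$;
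\item $\sN\otimes B\otimes C$;
\item $A\otimes\sL\otimes\sL$, if $Q_A$ has an arrow $u\to v$ with $u\neq v$ and another arrow incident with $u$ or $v$.
\end{enumerate}
\end{lem}
\begin{proof}
We may assume that $B,C\in\{\sN,\sL\}$. We write $v_i$ for the vertex $(v,i)$ and apply Lemma \ref{L:crit} throughout. Parts (i) and (ii) follow from the remark after that lemma.

For (iii), we may take $B=\sL$ by (ii). In the first case, the separated graph contains a diagram $\wt\D_5$ with central path $b_1,b_2'$ and leaves $b_1',c_1'$ and $a_2,b_2$. In the second case, it contains a diagram $\wt\D_7$ with central path $a_1,a_2',a_2,b_2'$ and leaves $a_1',b_1'$ and $b_1,c_2$. A further edge joins $b_1'$ to $a_1$ in the first case and to $c_1$ in the second.

For (iv), the separated graph of $A\otimes\sN$ is a star with centre $4'$ and arms of lengths $1,4,6$, so it properly contains $\wt\E_7$. The algebra $A\otimes\sL$ is the incidence algebra of a product of posets. Let $e$ be the sum of the idempotents at $1_2,2_2,3_1,4_2,5_1,6_2$. Then $e(A\otimes\sL)e$ is the path algebra of a star with centre $4_2$ and arms of lengths $2,1,1,1$, which properly contains $\wt\D_4$.

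For (v), we exhibit an extended Dynkin diagram in the separated graph for each orientation:
\[
\begin{array}{c|c|c|c}
\text{orientation}&\text{diagram}&\text{central path}&\text{leaves}\\ \hline
1\to2\to3&\wt\D_6&b_2',\,b_2,\,b_3'&b_1,\,a_2\text{ and }a_3,\,b_3\\
1\to2\leftarrow3&\wt\D_4&b_2'&a_2,\,b_1,\,b_2,\,b_3\\
1\leftarrow2\to3&\wt\D_6&b_2,\,b_2',\,a_2&b_1',\,b_3'\text{ and }a_1',\,a_3'
\end{array}
\]
In each case the edge joining $b_1$ and $b_1'$ is a further edge attached to the diagram.

For (vi), if $B$ or $C$ is $\sN$, apply (i) to $\sN\otimes\sN$. The separated graph of $\sN\otimes\sL\otimes\sL$ contains the hexagon with consecutive vertices $11,12',12,22',21,21'$, and a further edge joining $11$ and $11'$.

For (vii), the separated graph contains the hexagon with consecutive vertices
\[u_{21},\quad u_{22}',\quad u_{12},\quad v_{12}',\quad v_{11},\quad v_{21}'.\]
Each of $u,v$ occurs here both primed and unprimed. So the second arrow gives a further edge attached to the hexagon.
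\end{proof}

\begin{lem}\label{L:tame}
The algebras $\sN\otimes\sN$, $\sH\otimes\sH'$ and $\sL\otimes\sL\otimes\sL$ are tame.
\end{lem}
\begin{proof}
The algebra $\sN\otimes\sN=F[x,y]/(x^2,y^2)$ is the classical tame local algebra. It is self-injective, and its quotient by the socle has radical square zero and separated graph $\wt\A_1$.

The separated graph of $\sL^{\otimes3}$ contains a hexagon. In $\sH\otimes\sH'$, the middle vertex and its four neighbours give an idempotent subalgebra which is a path algebra of type $\wt\D_4$. So both algebras have infinite type.

The derived category of $\sH\otimes\sH'$ does not depend on the orientations, since tensor products preserve derived equivalence \cite{Ric}. For a tubular weight triple $(p_1,p_2,p_3)$, the tensor product of the linearly oriented path algebras of types $\A_{p_i-1}$ is derived equivalent to the weighted projective line with these weights \cite{KLM}, and hence to a tubular canonical algebra. The triples $(2,4,4)$ and $(3,3,3)$ give our two algebras. Tubular algebras are derived tame, and derived tameness is invariant under derived equivalence \cite{GK}. So neither algebra is wild.
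\end{proof}

\begin{lem}\label{L:finite}
The algebras $\sL\otimes\sL$, $\sL\otimes\sH$, $\sN\otimes\sL$, $\sN\otimes\sH$ and $\sE\otimes\sL$ have finite type.
\end{lem}
\begin{proof}
The algebra $\sL\otimes\sH$ is a commutative ladder of length three, and these have finite type up to length four for all orientations \cite{EH}. The algebra $\sN\otimes\sH$ has finite type by \cite[Proposition 13.1(iv)]{GLS}. The algebras $\sL\otimes\sL$ and $\sN\otimes\sL$ are quotients of these two.

We build $\sE\otimes\sL$ from $\sN\otimes\sL$ by two one-point extensions. A module for $\sN\otimes\sL$ is an $\sN$-linear map $h:U_1\to U_2$. The indecomposable ones are
\[
\begin{array}{lll}
X_1=(0\to F),&X_2=(0\to\sN),&X_3=(\sN\twoheadrightarrow F),\\
X_4=(\sN\xrightarrow{\varepsilon}\sN),&X_5=(F\xrightarrow{1}F),&X_6=(F\hookrightarrow\sN),\\
X_7=(\sN\xrightarrow{1}\sN),&X_8=(F\to0),&X_9=(\sN\to0).
\end{array}
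\]
Indeed, $X_7$ is projective and injective, and factoring out its socle leaves an algebra with radical square zero and separated graph $\A_4$, which has $10-2=8$ indecomposable modules.

Let $B=(\sN\otimes\sL)[X_1]$. A $B$-module is a map $h$ as above together with a linear map $g:V_2\to\soc(U_2)$. The poset in Theorem \ref{T:poset} consists of $X_1,\ldots,X_7$. Its order, written in terms of the indices, is generated by
\[1<2<4<6<7,\qquad1<3<4,\qquad3<5<6.\]
These relations are realised by maps whose nonzero components are identities, $F\hookrightarrow\sN$ or $\sN\twoheadrightarrow F$. The incomparable pairs are $23$, $25$ and $45$. So the indecomposable $B$-modules are
\[X_1,\ldots,X_9,\quad Y_\varnothing,\quad Y_1,\ldots,Y_7,\quad Y_{23},\ Y_{25},\ Y_{45}.\]

A module for $\sE\otimes\sL$ is a $B$-module $Y$ together with a linear map from a space $V_1$ to
\[\{(v,u)\in V_2\oplus\soc(U_1):g(v)=h(u)\}\cong\Hom_B(Y_5,Y).\]
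Thus $\sE\otimes\sL=B[Y_5]$. The displayed space is zero for $X_1,X_2,X_5,X_6,X_7,Y_1,Y_2,Y_{25}$, and is one-dimensional for the other twelve modules. These are $Y_\varnothing$ and
\[Y_5<Y_6<\{Y_7,X_8\}<X_3<Y_{23}<\{X_4,Y_3\}<Y_{45}<Y_4<X_9.\]
Here $Y_{23}\to X_4$ is the difference of the maps from $X_2$ and $X_3$ to $X_4$, and $Y_3\to Y_{45}$ has as components the maps from $X_3$ to $X_4$ and $X_5$. The other relations are given by the evident inclusions and projections.

After deleting $Y_\varnothing$, each element of this poset is incomparable with at most one other. No critical poset acquires this property by deleting at most one element. So $\sE\otimes\sL$ has finite type by Theorem \ref{T:poset}.
\end{proof}

\section{Proof of Theorem \ref{T:type}}\label{S:type}

In view of (\ref{E:tensor}), we need the blocks of the small irreducible descent algebras.

\begin{lem}\label{L:dihedral}
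The descent algebra of type $\A_1$ is semisimple if $p\neq2$, and is $\sN$ if $p=2$. For $p\neq2$, the descent algebra of type $\I_2(m)$ is given by the following table.
\[
\begin{array}{c|cc}
&p\nmid m&p\mid m\\ \hline
m\text{ odd}&\sL\times F&\sE\\
m\text{ even}&F^4&\sN\times F^2
\end{array}
\]
For $p=2$, some vertex of its Ext quiver has a loop and is incident with another arrow.
\end{lem}
\begin{proof}
In type $\A_1$ the algebra is $F[x]/(x^2-2x)$. In type $\I_2(m)$, let $S=\{s,t\}$. We have $yx_\varnothing=x_\varnothing y=\chi_\varnothing(y)x_\varnothing$ for all $y$, where $\chi_\varnothing$ takes the values $m,m,2m$ on $x_s,x_t,x_\varnothing$.

Let $m$ be even. Then $x_sx_t=x_tx_s=\frac m2x_\varnothing$, so the algebra is commutative. On $(x_s,x_t)$, the characters $\chi_S,\chi_s,\chi_t,\chi_\varnothing$ take the values $(0,0),(2,0),(0,2),(m,m)$, and the first three vanish on $x_\varnothing$. For $p\neq2$ there are thus four simple modules if $p\nmid m$ and three if $p\mid m$. This gives the second row. For $p=2$, use Lemma \ref{L:faces}(i).

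Let $m$ be odd. Then $x_s^2=x_sx_t=x_s+\frac{m-1}2x_\varnothing$, and likewise with $s$ and $t$ exchanged. So $u=x_s-x_t$ satisfies $uy=\chi_s(y)u$ and $yu=\chi_S(y)u$. If $p\nmid2m$, the radical is spanned by $u$. Otherwise it is spanned by $u$ and $x_\varnothing$. In both cases it has square zero, and $u$ gives an arrow $\chi_s\to\chi_S$. The element $x_\varnothing$ gives a loop at $\chi_\varnothing=\chi_S$ if $p\mid m$, and at $\chi_\varnothing=\chi_s$ if $p=2$.
\end{proof}

\begin{lem}\label{L:blocks}
Let $p\neq2$ and let $W=W^\circ$ be irreducible. Then $\Des_F(W)$ is not semisimple.
\begin{enumerate}[(i)]
\item If $W$ lies in one of the four families, the non-simple blocks of $\Des_F(W)$ are as follows: $\sL$ for $\X_1$; $\sN$ for $\X_2$, together with $\sL$ in type $\B_3$; $\sE$ for $\X_3$; and one or two path algebras of type $\A_3$ for $\X_4$.
\item Otherwise $\Des_F(W)\otimes B$ is wild for every non-semisimple basic algebra $B$.
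\end{enumerate}
\end{lem}
\begin{proof}
There is nothing to prove if $\Des_F(W)$ is wild. Lemma \ref{L:dihedral} covers the dihedral types, while Corollary \ref{C:double} and Lemma \ref{L:wild}(i) cover $\HH_3$, $\D_4$ and $\FF_4$. By Theorem \ref{T:EL} and Corollary \ref{C:E8}, we are left with $\A_3$, $\B_3$, $\B_4$, and $\A_4$ with $p\geq5$.

In type $\A$ we use \cite[Corollary 2.16, Lemmas 5.3 and 5.8]{EL1}. For $\A_3$ and $p\geq5$, the only non-simple block is the path algebra of $21^2\to31\to4$. For $p=3$ the quiver contains these arrows and a loop at $31$, so Lemma \ref{L:wild}(iii) applies. For $\A_4$ and $p\geq5$, the path algebra of
\[21^3\to31^2\to41\to5\leftarrow32\leftarrow2^21\]
is a quotient of the descent algebra, so Lemma \ref{L:wild}(iv) applies.

In type $\B_n$, the simple modules are labelled by the $p$-regular partitions $\lambda$ of size at most $n$, where $\lambda$ corresponds to the parabolic subgroup $\B_{n-|\lambda|}\times\sym{\lambda}$ \cite{APW}. For $p\geq5$, \cite[Theorem 9.1]{Sal} gives the quivers. That of $\B_3$ has seven vertices and the single arrow $21\to\varnothing$. That of $\B_4$ has twelve vertices and the arrows
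\[31\to\varnothing\leftarrow21,\qquad4\leftarrow21^2\to1.\]
Comparing dimensions, both descent algebras are the path algebras of their quivers.

For $p=3$, the character labelled $1^3$ becomes equal to that labelled $3$, and in $\B_4$ the character labelled $1^4$ becomes equal to that labelled $31$. Indeed, the corresponding Coxeter elements have the same $3'$-part. By Subsection \ref{SS:descent}, the diagonal Cartan numbers at $3$ and $31$ become $2$, and the other entries at the remaining vertices are unchanged. So $\sN$ occurs as a block at the vertex $3$, which proves the claim for $\B_3$. In type $\B_4$ the quiver contains $31\to\varnothing\leftarrow21$ with a loop at $31$, and Lemma \ref{L:wild}(iii) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:type}]
The irreducible case is Theorem \ref{T:EL} together with Corollary \ref{C:E8}. Every descent algebra has $F$ as a quotient. So by (\ref{E:tensor}), the descent algebra of a product of some of the factors of $W$ is a quotient of $\Des_F(W)$.

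Let $p=2$ and let $W$ be reducible. Type $\A_1\times\A_1$ gives the tame algebra $\sN\otimes\sN$. Let $|S|\geq3$. A factor of rank at least three is already wild, so suppose that there is none. By Lemma \ref{L:dihedral}, $\Des_F(W)$ has a quotient $\sN^{\otimes3}$ or $\Des_F(\I_2(m))\otimes\sN$. Both are wild by Lemma \ref{L:wild}(ii).

Let $p\neq2$. By Lemma \ref{L:dihedral}, $\Des_F(W)$ is a direct product of copies of $\Des_F(W^\circ)$. So we may assume that $W=W^\circ$ has $k\geq2$ irreducible factors. By Lemma \ref{L:blocks}(ii), the algebra is wild unless they all lie in the four families, which we now assume. The algebra is the direct product of the tensor products of blocks of its factors. For $k=2$, Lemmas \ref{L:blocks}(i), \ref{L:wild}(ii),(v), \ref{L:tame} and \ref{L:finite} give the following table.
\[
\begin{array}{c|cccc}
&\X_1&\X_2&\X_3&\X_4\\ \hline
\X_1&\text{finite}&\text{finite}&\text{finite}&\text{finite}\\
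\X_2&&\text{tame}&\text{wild}&\text{finite}\\
\X_3&&&\text{wild}&\text{wild}\\
\X_4&&&&\text{tame}
\end{array}
\]
Let $k\geq3$. A factor in $\X_2$ or $\X_3$ gives a quotient $\sN$, so the algebra is wild by Lemma \ref{L:wild}(vi). If there is no such factor but there is one in $\X_4$, then some $\sH\otimes\sL\otimes\sL$ is a quotient, and it is wild by Lemma \ref{L:wild}(vii). If all factors lie in $\X_1$, the blocks are the algebras $\sL^{\otimes j}$ with $0\leq j\leq k$. The algebra is then tame for $k=3$ by Lemmas \ref{L:tame} and \ref{L:finite}, and wild for $k\geq4$ by Lemma \ref{L:wild}(vii).
\end{proof}

\begin{eg}
No symmetric group has a tame descent algebra, but some Young subgroups do. For $p\geq5$, the groups $\sym4\times\sym4$ and $\sym3\times\sym3\times\sym3$ give tame algebras, whereas $\sym3\times\sym4$ gives finite type and $\sym3\times\sym5$ gives wild type.
\end{eg}

\section{Extensions and quasisymmetric functions}\label{S:qsym}

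From now on $p<\infty$ and $n$ is fixed. The quiver $Q_{n,p}$ depends only on the characteristic, so we take $F$ to be the algebraic closure of $\FF_p$.

\subsection{Words and cocycles}

A \emph{word} is a finite sequence $X=(x_1,\ldots,x_m)$ in $F$. We write $\lt{x}$ for a word with one letter, and $\one=\lt1$. For another word $Y=(y_1,\ldots,y_l)$, let $X+Y$ be the concatenation and let
\[XY=(x_1y_1,\ldots,x_1y_l,\ x_2y_1,\ldots,x_2y_l,\ \ldots,\ x_my_1,\ldots,x_my_l).\]
Both operations are associative and neither is commutative. We have
\begin{equation}\label{E:dist}
(X+Y)Z=XZ+YZ,\qquad\lt xY=Y\lt x.
\end{equation}
For a composition $q=(q_1,\ldots,q_k)$, the monomial quasisymmetric function is
\[M_q(X)=\sum_{i_1<\cdots<i_k}x_{i_1}^{q_1}\cdots x_{i_k}^{q_k}.\]
These are linearly independent as functions on words. Expanding the definition gives
\begin{equation}\label{E:coprod}
M_s(X+Y)=\sum_{s=r\#q}M_r(X)M_q(Y),\qquad M_s(XY)=\sum_{r,q}|N^s_{r,q}|\,M_r(X)M_q(Y),
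\end{equation}
where $\#$ is concatenation of possibly empty compositions. By (\ref{E:GR}), the elements $\Xi_n(X)=\sum_{q\vDash n}M_q(X)\Xi^q$ satisfy $\Xi_n(XY)=\Xi_n(X)\Xi_n(Y)$, and they span $\Des_{n,F}$. Composition with $\Xi_n$ identifies the dual space of $\Des_{n,F}$ with the span of the $M_q$, $q\vDash n$. This duality is due to Gessel \cite{Ges}.

The character $\chi_\lambda$ corresponds to the power sum $P_\lambda=\prod_iP_{\lambda_i}$, where $P_a=M_{(a)}$. We have $P_{pa}=P_a^p$. In three or more variables, the $P_k$ with $p\nmid k$ define smooth projective hypersurfaces, so they are irreducible, and they have different degrees. By unique factorisation, for $\lambda$ $p$-regular we have $P_\delta=P_\lambda$ if and only if $\delta\sim_p\lambda$. Moreover, if one product of power sums divides another, the quotient is again a product of power sums.

Let $\cZ(\lambda,\mu)$ be the space of quasisymmetric functions $f$, homogeneous of degree $n$, such that
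\begin{equation}\label{E:cocycle}
f(XY)=P_\mu(X)f(Y)+f(X)P_\lambda(Y)
\end{equation}
for all words $X,Y$. This says that $\left(\begin{smallmatrix}\chi_\mu&f\\0&\chi_\lambda\end{smallmatrix}\right)$ is a representation. Therefore
\begin{equation}\label{E:ext}
\Ext^1_{\Des_{n,F}}(\chi_\lambda,\chi_\mu)\cong\cZ(\lambda,\mu)/F(P_\lambda-P_\mu).
\end{equation}
Note that (\ref{E:cocycle}) forces $f(\one)=0$.

There are two basic sources of solutions. Writing $M_{ab}=M_{(a,b)}$, we have
\begin{equation}\label{E:Mab}
M_{ab}(XY)=P_{a+b}(X)M_{ab}(Y)+M_{ab}(X)P_a(Y)P_b(Y).
\end{equation}
Next, let $T_a$ be the reduction modulo $p$ of the integral symmetric function $(P_{pa}-P_a^p)/p$. Write $pZ$ for the concatenation of $p$ copies of $Z$. Computing over $\mathbb Z$ and then reducing, we get
\begin{equation}\label{E:Ta}
T_a(XY)=P_{pa}(X)T_a(Y)+T_a(X)P_{pa}(Y),\qquad T_a(\one+pZ)=P_{pa}(Z).
\end{equation}

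\subsection{A nilpotent group}

Identify two words if every $M_q$ of degree at most $n$ takes the same value on them, and let $G$ be the set of classes. By (\ref{E:coprod}), both operations are defined on $G$.

\begin{lem}\label{L:group}
Under addition, $G$ is a nilpotent group whose exponent is a power of $p$. If $P_a(X)\neq0$ for $1\leq a\leq n$, then $X$ is invertible for the multiplication of $G$.
\end{lem}
\begin{proof}
Consider the free associative algebra on $t_1,\ldots,t_n$, with $\deg t_i=i$, modulo the terms of degree greater than $n$. Let $\mathfrak m$ be its augmentation ideal. By (\ref{E:coprod}), the map $X\mapsto\sum_qM_q(X)t_{q_1}\cdots t_{q_k}$ embeds $(G,+)$ as a submonoid of $1+\mathfrak m$. The latter is a nilpotent group of $p$-power exponent, so every submonoid is a subgroup.

The map $(\Xi_1,\ldots,\Xi_n)$ embeds $G$ multiplicatively in $\prod_{d\leq n}\Des_{d,F}$. Under the hypothesis no character vanishes on the image of $X$, so this image is a unit. It is defined over a finite field and hence has finite order. Thus a positive power of $X$ equals $\one$.
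\end{proof}

We call the words in the second statement \emph{units}. For $m\geq1$ they form a Zariski dense subset of $F^m$.

We keep the additive notation although $G$ need not be abelian. Put $[X,Y]=X+Y-X-Y$ and $[X_1,\ldots,X_r]=[[X_1,\ldots,X_{r-1}],X_r]$. Inside commutators we write $x$ for $\lt x$. Let $G=G_1\supseteq G_2\supseteq\cdots$ be the lower central series. Then $\bigoplus_rG_r/G_{r+1}$ is a Lie ring, and $G_r/G_{r+1}$ is generated by the commutators $[x_1,\ldots,x_r]$ of letters. Each $P_a$ with $a\leq n$ is additive, so it vanishes on $G_2$.

By (\ref{E:dist}), right multiplication by any element is an endomorphism of $(G,+)$, so it preserves each $G_r$. For $Z\in G_2$, right multiplication by $\one+Z$ sends $\lt x$ to $\lt x+Z\lt x$. It therefore induces the identity on $G/G_2$, and hence on every $G_r/G_{r+1}$:
\begin{equation}\label{E:IA}
E(\one+Z)\equiv E\pmod{G_{r+1}}\qquad(E\in G_r,\ Z\in G_2).
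\end{equation}
We need the next term of this congruence, which is the usual computation for the Andreadakis filtration \cite{And}. For $C=[x_1,\ldots,x_k]$ and $Z\in G_s$ with $s\geq2$,
\begin{equation}\label{E:der}
C(\one+Z)\equiv C+\partial_Z C\pmod{G_{k+s}},\qquad\partial_ZC:=\sum_{i=1}^k[x_1,\ldots,Z\lt{x_i},\ldots,x_k].
\end{equation}
This follows by induction on $k$. Indeed, for $U\in G_{k-1}$, $U'\in G_{k+s-2}$, $V\in G$ and $V'\in G_s$, the commutator identities give
\[[U+U',V+V']\equiv[U,V]+[U',V]+[U,V']\pmod{G_{k+s}}.\]

\section{Proof of Theorem \ref{T:quiver}}\label{S:quiver}

Fix $p$-regular partitions $\lambda,\mu$ of $n$. For $f\in\cZ(\lambda,\mu)$ and $Z\in G_2$, put $\phi(Z)=\phi_f(Z)=f(\one+Z)$. By (\ref{E:cocycle}), for all $X\in G$,
\begin{align}
f(X+ZX)&=f(X)+\phi(Z)P_\lambda(X),\label{E:left}\\
f(X(\one+Z))&=f(X)+P_\mu(X)\phi(Z).\label{E:right}
\end{align}
Since $G$ has finite exponent, any iterated commutator of letters is represented by a fixed word in these letters. So the value of $\phi$ on it is a polynomial in the letters, of degree at most $n$. As $\lt0$ is the neutral element, this polynomial is divisible by each letter.

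\begin{lem}\label{L:phi}
Let $r\geq2$ and $f\in\cZ(\lambda,\mu)$.
\begin{enumerate}[(i)]
\item If $\phi$ vanishes on $G_r$, then $f$ is constant on the cosets of $G_r$.
\item If $\phi$ vanishes on $G_{r+1}$, then it induces a homomorphism $G_r/G_{r+1}\to F$, and $f(V+E)=f(V)+\phi(E)$ for $V\in\one+G_2$ and $E\in G_r$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $Z\in G_r$. If $X$ is a unit, then $ZX^{-1}\in G_r$, so $f(X+Z)=f(X)$ by (\ref{E:left}). Both sides are polynomials in the letters of $X$, and (i) follows by density.

In (ii), we have $E\equiv EV\pmod{G_{r+1}}$ by (\ref{E:IA}). So (i) and (\ref{E:left}) give
\[f(V+E)=f(V+EV)=f(V)+\phi(E).\]
Taking $V\in\one+G_r$ shows that $\phi$ is additive on $G_r$.
\end{proof}

The following lemma is the main step.

\begin{lem}\label{L:G3}
For every $f\in\cZ(\lambda,\mu)$, the function $\phi$ vanishes on $G_3$.
\end{lem}
\begin{proof}
Since $G$ is nilpotent, it suffices to show for $r\geq3$ that if $\phi$ vanishes on $G_{r+1}$, then it vanishes on $G_r$. By Lemma \ref{L:phi}(ii), we must prove that the polynomial
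\[\Phi(u_1,\ldots,u_r)=\phi([u_1,\ldots,u_r])\]
is zero.

Let $C=[x_1,\ldots,x_{r-1}]$ and $Z=[y,z]$. Both lie in $G_2$, and $C+Z\equiv Z+C\pmod{G_{r+1}}$. Put $V=\one+Z+C$. By (\ref{E:dist}) and (\ref{E:der}),
\[(\one+C)(\one+Z)\equiv V+\partial_ZC,\qquad(\one+Z)(\one+C)\equiv V+\partial_CZ\pmod{G_{r+1}},\]
where $\partial_ZC,\partial_CZ\in G_r$. By (\ref{E:cocycle}), $f$ takes the value $\phi(C)+\phi(Z)$ on both products. Hence $\phi(\partial_ZC)=\phi(\partial_CZ)$ by Lemma \ref{L:phi}. Written out, this is the polynomial identity
\begin{multline}\label{E:identity}
\sum_{i=1}^{r-1}\phi([x_1,\ldots,[x_iy,x_iz],\ldots,x_{r-1}])\\
=\phi([[yx_1,\ldots,yx_{r-1}],z])+\phi([y,[zx_1,\ldots,zx_{r-1}]]).
\end{multline}

Let $a_1,\ldots,a_r$ be positive integers, and suppose first that $a_1$ is maximal among them. We compare the coefficients of
\[x_1^{a_1+a_2}x_2^{a_3}\cdots x_{r-1}^{a_r}\,y^{a_1}z^{a_2}\]
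in (\ref{E:identity}). In each monomial on the right, the exponent of $y$ or of $z$ is the sum of the exponents of the $x_j$. So the right side contributes nothing. In each monomial of the $i$th term on the left, the exponent of $x_i$ is the sum of those of $y$ and $z$. As $a_{i+1}<a_1+a_2$, the terms with $i\geq2$ contribute nothing. The term with $i=1$ is $\Phi(x_1y,x_1z,x_2,\ldots,x_{r-1})$. Thus $u_1^{a_1}\cdots u_r^{a_r}$ has coefficient zero in $\Phi$.

In general, let $a_j$ be maximal. By antisymmetry and the Jacobi identity, in the free Lie ring $[u_1,\ldots,u_r]$ is an integral combination of the brackets $[u_{\pi(1)},\ldots,u_{\pi(r)}]$ with $\pi\in\sym r$ and $\pi(1)=j$. So $\Phi$ is a combination of the polynomials $\Phi(u_{\pi(1)},\ldots,u_{\pi(r)})$ with $\pi(1)=j$. By the first case, $u_1^{a_1}\cdots u_r^{a_r}$ occurs in none of them. Hence $\Phi=0$.
\end{proof}

Let $\Pi(\lambda,\mu)$ be the set of pairs of positive integers $a<b$ such that
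\[P_\lambda=P_\nu P_aP_b\quad\text{and}\quad P_\mu=P_\nu P_{a+b}\]
for some partition $\nu$. For such a pair, $P_\nu$ is determined, and $f_{ab}:=P_\nu M_{ab}$ lies in $\cZ(\lambda,\mu)$ by (\ref{E:Mab}). Let $\cZ^{\mathrm s}(\lambda,\mu)$ be the space of symmetric functions in $\cZ(\lambda,\mu)$.

\begin{lem}\label{L:G2}
The functions $f_{ab}$ with $(a,b)\in\Pi(\lambda,\mu)$ give a basis of $\cZ(\lambda,\mu)/\cZ^{\mathrm s}(\lambda,\mu)$.
\end{lem}
\begin{proof}
Let $a+b\leq n$. For $Z\in G_2$ and $X\in G$, (\ref{E:coprod}) gives
\[M_{ab}(X+Z)=M_{ab}(Z+X)=M_{ab}(X)+M_{ab}(Z).\]
So $M_{ab}$ induces a homomorphism $G_2/G_3\to F$, with $M_{ab}([y,z])=y^az^b-y^bz^a$. For $(a,b)\in\Pi(\lambda,\mu)$ this homomorphism is $\phi_{f_{ab}}$. On the other hand, $\phi_f([y,z])=0$ for symmetric $f$. Therefore the $f_{ab}$ are linearly independent modulo $\cZ^{\mathrm s}(\lambda,\mu)$.

Let $f\in\cZ(\lambda,\mu)$. By Lemmas \ref{L:phi} and \ref{L:G3}, $\phi$ is a homomorphism on $G_2/G_3$. The polynomial $\phi([y,z])$ is antisymmetric and vanishes for $y=z$. So, also when $p=2$, it has the form $\sum_{a<b}c_{ab}(y^az^b-y^bz^a)$, with $a\geq1$ and $a+b\leq n$. Hence $\phi=\sum_{a<b}c_{ab}M_{ab}$ on $G_2$.

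Let $X$ be a unit and $Z\in G_2$. By (\ref{E:Mab}), $M_{ab}(ZX^{-1})=M_{ab}(Z)/(P_a(X)P_b(X))$. So (\ref{E:left}) yields
\begin{equation}\label{E:diff}
f(X+Z)-f(X)=\sum_{a<b}c_{ab}M_{ab}(Z)\frac{P_\lambda(X)}{P_a(X)P_b(X)}.
\end{equation}
Suppose that $c_{ab}\neq0$. Take $Z=[y,z]$ and let $X$ range over the units in $F^m$, where $m\geq3$. The left side is a polynomial in $y$, $z$ and the letters of $X$. Its coefficient of $y^az^b$ shows that $P_aP_b$ divides $P_\lambda$. So $P_\lambda=P_\nu P_aP_b$ for some $\nu$.

Next, $X(\one+Z)=X+Z'$ with $Z'\in G_2$, and $M_{cd}(Z')=P_{c+d}(X)M_{cd}(Z)$ whenever $c+d\leq n$, by (\ref{E:Mab}). Apply (\ref{E:diff}) to $Z'$ and compare with (\ref{E:right}). The coefficient of $y^az^b$ gives $P_\mu=P_\nu P_{a+b}$. Thus $(a,b)\in\Pi(\lambda,\mu)$.

Now $g=f-\sum c_{ab}f_{ab}$ lies in $\cZ(\lambda,\mu)$ and $\phi_g=0$. By Lemma \ref{L:phi}(i), $g$ is constant on the cosets of $G_2$. Rearranging a word does not change its coset, so $g$ is symmetric.
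\end{proof}

\begin{lem}\label{L:pairs}
The set $\Pi(\lambda,\mu)$ has at most one element, and it is empty if $\lambda=\mu$.
\end{lem}
\begin{proof}
It suffices to show that, for $a\neq b$, the fraction $P_aP_b/P_{a+b}$ is not $1$ and determines the unordered pair $\{a,b\}$. Recall that $P_{kp^i}=P_k^{p^i}$ with $P_k$ irreducible, for $p\nmid k$.

If the $p'$-part of $a+b$ differs from those of $a$ and $b$, the fraction is in lowest terms. Its numerator belongs to the $p$-regular partition with the two parts $a,b$, and determines it.

Otherwise, after exchanging $a$ and $b$ if necessary, $a+b=p^ja$ with $j\geq1$. Then $b=(p^j-1)a$, and $p^j-1>1$ since $a\neq b$. So $a$ and $b$ have the same $p$-part and different $p'$-parts. In lowest terms the fraction is $P_b/P_a^{p^j-1}$. Its numerator belongs to a $p$-regular partition with one part, which distinguishes this case from the first and determines $b$. The denominator determines the $p'$-part of $a$, and hence $a$.
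\end{proof}

It remains to find the symmetric solutions.

\begin{lem}\label{L:sym}
If $\lambda\neq\mu$, then $\cZ^{\mathrm s}(\lambda,\mu)=F(P_\lambda-P_\mu)$. The space $\cZ^{\mathrm s}(\lambda,\lambda)$ has a basis consisting of the functions $(P_\lambda/P_{pa})T_a$, where $a$ runs through the positive integers such that $P_{pa}$ divides $P_\lambda$.
\end{lem}
\begin{proof}
Let $f\in\cZ^{\mathrm s}(\lambda,\mu)$. Since $f(XY)=f(YX)$, (\ref{E:cocycle}) gives
\[f(X)\,(P_\lambda-P_\mu)(Y)=(P_\lambda-P_\mu)(X)\,f(Y).\]
This proves the first statement. From now on let $\lambda=\mu$.

Identify two words if all symmetric functions of degree at most $n$ agree on them. The classes form a commutative ring $R$, the ring of truncated big Witt vectors. The map $X\mapsto E_X(t)=\prod_i(1-x_it)$ identifies $(R,+)$ with the group of polynomials with constant term $1$, taken modulo $t^{n+1}$. The ideal $pR$ is nilpotent. We claim that
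\begin{equation}\label{E:RpR}
(P_k)_{k\leq n,\;p\nmid k}:R/pR\longrightarrow\prod_kF
\end{equation}
is a ring isomorphism. We have $-tE_X'/E_X=\sum_aP_a(X)t^a$. If $X$ maps to zero, then $E_X$ is a polynomial in $t^p$ modulo $t^{n+1}$. So it is a $p$th power, and $X\in pR$. For surjectivity, note that $1-ct^k$ has $P_k=kc$ and $P_a=0$ for $a<k$.

By (\ref{E:cocycle}), $f/P_\lambda$ is a homomorphism from $R^\times$ to the additive group of $F$. So it vanishes on $p$th powers. Every element of $\one+p^2R$ is a $p$th power. To see this by successive approximation, it suffices to solve
\[(\one+p^{j-1}Y)^p\equiv\one+p^jZ\pmod{p^{j+1}R}\]
for given $Z\in R$ and $j\geq2$. We can take $Y=Z$ unless $p=j=2$. In that case we need $Y+Y^2\equiv Z\pmod{2R}$, which is solvable by (\ref{E:RpR}) since $F$ is algebraically closed.

Thus $f$ vanishes on $\one+p^2R$, and it follows that $\psi_f(Z):=f(\one+pZ)$ is additive in $Z$. The value $\psi_f(\lt z)$ is a polynomial in the coefficients of $(1-t)(1-z^pt^p)$. So it is a polynomial in $z^p$, with zero constant term and degree at most $n$ in $z$. By additivity,
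\[\psi_f=\sum_{pa\leq n}c_aP_{pa}\]
for some $c_a\in F$. For a unit $X$, we now get
\[f(X+p\lt z)-f(X)=\psi_f(\lt zX^{-1})P_\lambda(X)=\sum_ac_az^{pa}\frac{P_\lambda(X)}{P_{pa}(X)}.\]
The left side is a polynomial, so $c_a\neq0$ forces $P_{pa}$ to divide $P_\lambda$.

By (\ref{E:Ta}), each function $g_a=(P_\lambda/P_{pa})T_a$ in the statement lies in $\cZ^{\mathrm s}(\lambda,\lambda)$ and has $\psi_{g_a}=P_{pa}$. So these functions are linearly independent, and $g=f-\sum c_ag_a$ vanishes on $\one+pR$. Then $g/P_\lambda$ is a homomorphism on $R^\times/(\one+pR)\cong\prod_kF^\times$. Every element of this group is a $p$th power. Hence $g$ vanishes on all units, and $g=0$ by density.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:quiver}]
Let $\lambda\neq\mu$. By (\ref{E:ext}) and Lemmas \ref{L:G2} and \ref{L:sym}, the number of arrows $\lambda\to\mu$ is $|\Pi(\lambda,\mu)|$. Part (i) follows from Lemma \ref{L:pairs}.

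By the same results, the number of loops at $\lambda$ is the number of $a$ such that $P_{pa}$ divides $P_\lambda$. Write $P_\lambda=\prod_{p\nmid k}P_k^{m_k}$. As $\lambda$ is $p$-regular, the digits of $m_k$ in base $p$ are the multiplicities of $k,kp,kp^2,\ldots$ in $\lambda$. For $a=kp^i$ with $p\nmid k$, the divisibility holds if and only if $m_k\geq p^{i+1}$. This means that $p^ja$ is a part of $\lambda$ for some $j\geq1$, which proves (ii).
\end{proof}

\begin{eg}
Let $p=2$. The loops at $(8)$ correspond to $a=1,2,4$, those at $(6,2)$ to $a=1,3$, and those at $(4,2,1)$ to $a=1,2$. Theorem \ref{T:quiver}(ii) agrees with all sixteen values obtained by computer in \cite[Example 5.14]{EL1}.
\end{eg}

\end{document}
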